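# Exact exponents of Schramm-Loewner chains with constant step length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the discrete Schramm-Loewner chains with approximately constant step length that are used to sample $\theta$-point polymers. For every $0<\kappa<8$ we prove that the radius of an $m$-step chain is of order $m^\nu$, with $\nu=8/(8+\kappa)$, and that the chains carry a correction to scaling of exact order $m^{-\Delta}$, with $\Delta$ given in closed form. At $\kappa=6$ we obtain $\nu=4/7$ and $\Delta=(1+\sqrt{97})/14=0.7749\ldots$. This value agrees with the measured $0.76(5)$. It is smaller than the percolation value $72/91$, which therefore is not the leading correction exponent of the chains. We exhibit the correction in the fourth moment of the driving function at fixed length, and in amplitude ratios at fixed radius. Its presence in the end-to-end distance is not proved.

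## I. Introduction

A planar polymer at its collapse transition, the $\theta$ point, is expected to have size exponent $\nu=4/7$ [1] and to be described at large scales by Schramm-Loewner evolution (SLE) with $\kappa=6$. Simulations deal with chains of finite length, so their interpretation depends on a second exponent, which governs the approach to the scaling limit. It is difficult to measure and is rarely known exactly.

Gherardi [2] introduced a discretization of radial SLE that keeps the Euclidean step length approximately constant, and proposed it in [3] as a sampler of $\theta$-point polymers. His simulations at $\kappa=6$ were compatible with $\nu=4/7$ and gave a correction exponent $\Delta_1=0.76(5)$. He compared it with $72/91\approx0.791$, the exponent predicted for the cluster-size distribution in percolation [4], and asked for confirmation by other methods.

Much is now known about the continuum curve. Its dimension is $d=1+\kappa/8$ [5,6], it has a natural parametrization [7,8], and its displacement in that parametrization has tails with exponent $d/(d-1)$ [9]. The multifractal spectrum at its tip is also known [10]. These theorems do not apply to the chains, whose time steps depend on the past and which differ from SLE by order one at the scale of a step. The closest work is that of Hastings [11]. For a similar chain he predicted, through a continuum approximation, both the dimension and the scaling of the moments of the time step. We know of no proof for either model.

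Here we treat the algorithm of [2] as it stands. We prove the value of $\nu$, and show that one point of the tip spectrum gives a correction to scaling. The main difficulty is that a discrete chain can jump back into a fjord that the continuum curve would have sealed.

Fix $0<\kappa<8$ and a step length $\lambda>0$. Let $\psi_\tau$ be the radial slit map of $\{|\zeta|>1\}$, defined by $\psi+\psi^{-1}+2=e^\tau(\zeta+\zeta^{-1}+2)$. Starting from $F_0(\zeta)=\zeta$ and $\tau_1=1$, the algorithm is

$$
F_k(\zeta)=F_{k-1}\big(e^{i\delta_k}\psi_{\tau_k}(\zeta)\big),\qquad \delta_k=\pm\sqrt{\kappa\tau_k},\qquad \tau_{k+1}=\frac{\lambda}{2\sqrt\kappa\,|F_k''(1)|}, \tag{1}
$$

with independent fair signs. The vertices are $\gamma_k=F_k(1)$, and the hull $K_k$ is the complement of the range of $F_k$. With $t_k=\sum_{i\le k}\tau_i$ and driving function $\xi_k=\sum_{i\le k}\delta_i$, we have

$$F_k(\zeta)=R_ke^{i\xi_k}\big(\zeta+u_k+O(1/\zeta)\big),\qquad R_k=e^{t_k}.$$

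The capacity $R_k$ is comparable to the radius of the hull, and $u_k$ is its rescaled conformal center. Let $N(R)$ be the first $k$ with $R_k\ge R$.

Set $\nu=1/d$, let $\omega$ be the positive root of $8\omega(\omega-1)=\kappa(2-\omega)$, and put

$$
\Delta=\nu\omega=\frac{8-\kappa+\sqrt{\kappa^2+48\kappa+64}}{2(8+\kappa)}. \tag{2}
$$

Evaluating the quadratic at $1$, $d$ and $\sqrt2$ shows that $1<\omega<\min(d,\sqrt2)$. In particular $\Delta<1$. Below, $c$ and $C$ are positive constants that may depend on $\kappa$ and $\lambda$, and $f\asymp g$ means $cg\le f\le Cg$.

**Theorem 1.** For each $q>0$, $\langle R_m^q\rangle\asymp m^{q\nu}$, and $P(R_m\ge sm^\nu)\le C\exp(-cs^{1/(1-\nu)})$ for all $s>0$. Moreover,
$$\langle|\gamma_m|^2\rangle\le Cm^{2\nu},\qquad \frac1m\sum_{k\le m}\langle|\gamma_k|^2\rangle\asymp m^{2\nu}.$$

**Theorem 2.** The quantity $Q_m=\langle\xi_m^4-6\kappa t_m\xi_m^2+3\kappa^2t_m^2\rangle$, which vanishes for Brownian driving, has a finite limit, and
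$$Q_m-Q_\infty\asymp m^{-\Delta}.$$

**Theorem 3.** Let $p=1+\kappa/2$, and define
$$I=R^p\,(\mathrm{Re}\,u-2/p),\qquad J=R^2\big[(\kappa-2)|u|^2+8\,\mathrm{Re}\,u-8\big].$$
Consider the ratios $\langle I_k\rangle/\langle R_k^p\rangle$ and $\langle J_k\rangle/\langle R_k^2\rangle$.

(a) At $k=m$ both are $O(m^{-\Delta})$. If $\kappa<3$, the first is $\asymp m^{-\Delta}$ for large $m$.

(b) At $k=N(R)$ both are $O(R^{-\omega})$, and they are not both $o(R^{-\omega})$.

At $\kappa=6$, for example, $\langle R_m^2|1+u_m|^2\rangle/\langle R_m^2\rangle=3+O(m^{-\Delta})$.

## II. Step lengths

We use three classical facts [12].

- If $F(\zeta)=Re^{i\xi}(\zeta+u+\cdots)$ maps $\{|\zeta|>1\}$ conformally onto the complement of $K\ni0$, then $|u|\le2$, $K\subset\{|z|\le4R\}$, $\operatorname{diam}K\ge2R$ and $|F'|\ge R(1-|\zeta|^{-2})$.
- (Koebe) The conformal radius of a simply connected plane domain changes by a factor at most $e^{2\varrho}$ over hyperbolic distance $\varrho$.
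- (Beurling) Brownian motion started at distance at least $\rho$ from a continuum $K$ of diameter at least $c\rho$ reaches the $\epsilon\rho$-neighborhood of a given point of $K$, before hitting $K$, with probability at most $C\sqrt\epsilon$.

We write $\langle\cdot\rangle_k$ for the expectation given the first $k$ signs, and $\mathcal DW=\langle W_{k+1}\rangle_k-W_k$. Let $y_k=\sqrt{\tau_k}$. When the time $k$ is understood, $\tau,y,\delta$ refer to step $k+1$, and a prime denotes a value after that step. Note that $\tau$ is known at time $k$.

Write a point outside $K_k$ as $z=F_k(e^{-iZ})$, with $Z=X+iY$ and $X\in[-\pi,\pi]$. The tip corresponds to $Z=0$. A step shifts $Z$ by $\delta$ and then moves it along $\dot Z=\cot(Z/2)$ for a time $\tau$. Define

$$H=\sinh Y,\qquad r=2|\sin(Z/2)|,\qquad S=H/r,\qquad \Upsilon=H\,|dz/dZ|,\qquad\eta=y/r .$$

Thus $1/\Upsilon$ is the hyperbolic density of the complement of $K_k$ in the sphere, and $d^2z=\Upsilon^2d^2Z/H^2$. We only consider bounded $Y$. Then $S\le C$, $r\asymp|Z|$ and $\Upsilon\asymp\operatorname{dist}(z,K_k)$. We ignore the null set of points that can lie on a slit.

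The shift leaves $H$ and $\Upsilon$ unchanged. Along the flow, using $r^2=2(\cosh Y-\cos X)$,

$$
\partial_t\log\Upsilon=-\frac{4S^2}{r^2},\qquad
\partial_t\log H=-\frac{2\cosh Y}{r^2},\qquad
\partial_t\log r=\frac{2\cosh Y-4S^2}{r^2}-\frac12 . \tag{3}
$$

**Lemma 1.** At every time $k\ge1$,
$$\Upsilon\ge2RH^2,\qquad \tau\le C/R,\qquad \eta S\le C\Upsilon^{-1/2}. \tag{4}$$

*Proof.* The first bound restates $|F'|\ge R(1-|\zeta|^{-2})$. As $v\to0$ we have $\Upsilon\sim v^2|F''(1)|$ at $Z=iv$. Hence $|F''(1)|\ge2R$, which gives the second.

Given $z,\tilde z$, choose $z_0\in K$ with $|z_0-\tilde z|\ge R$. Koebe's theorem for $1/(F-z_0)$ gives
$$\Upsilon(z)\le Ce^{2\varrho(z,\tilde z)}\Upsilon(\tilde z). \tag{5}$$
Take $\tilde z$ at $iv$ and let $v\to0$, so that $e^\varrho\sim r^2/(Hv)$. Then $\Upsilon\le C|F''(1)|r^4/H^2$, which by (1) is the third bound. ∎

The size of step $k$ is $\ell_k=\Upsilon_{k-1}(\gamma_k)\asymp\operatorname{dist}(\gamma_k,K_{k-1})$. At time $k-1$ the point $\gamma_k$ has $Z=-\delta_k+iv$, with $\cosh(v/2)=e^{\tau_k/2}$. There $\eta\asymp S\asymp1$, so $\ell_k\le C$ by (4). Differentiating (1) twice gives

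$$\ell_k=4(e^{\tau_k}-1)|F_k''(1)|\asymp\tau_k/\tau_{k+1}. \tag{6}$$

Call step $k$ *short* if $\tau_{k+1}\ge2\tau_k$, and *full* otherwise. A full step has $\ell_k\asymp1$. It lowers $\log\tau$ by at most $C$, whereas a short step raises $\log\tau$ by at least $\log2$. Since $\tau$ is bounded, at least $cm-C$ of the first $m$ steps are full.

To a full step $k$ we attach the set
$$B_k=\{z:|Z_{k-1}-iy_k|\le\tfrac12\min(y_k,1)\}.$$
By (5), at time $k-1$ its points have $\Upsilon\asymp S\asymp1$ and $H\asymp y_k$. It has area $\asymp1$ and lies within distance $C$ of $\gamma_k$. By (3), step $k$ lowers $\log\Upsilon$ by at least $c$ on $B_k$. Since $\Upsilon$ never increases, each point belongs to at most $C$ of these sets. Comparing areas gives the crude bound $N(R)\le CR^2$.

## III. One-point martingales

Consider the functions
$$W_{x,n,b}=\Upsilon^{-x}H^nS^b,\qquad Y\le10 .$$
They are radial versions of the usual one-point martingales of SLE [5,10,13]. Set

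$$\hat n(b)=\tfrac\kappa4b(b+1)-2b,\qquad \hat x(b)=\tfrac12\hat n(b)+\tfrac\kappa8b,\qquad \mu(b)=\tfrac12b-\tfrac\kappa8b^2 .$$

Call a step *small* for $z$ if $\eta\le\eta_0$, where $\eta_0$ is a small constant, and *large* otherwise. For a small step,

$$
\frac{\mathcal DW}{W}=\mu(b)\tau+\eta^2\Big[4\big(x-\hat x(b)\big)S^2+2\big(\hat n(b)-n\big)\cosh Y\Big]+O(\eta^4). \tag{7}
$$

The terms of order $\tau$ follow from (3) and
$$r^b\partial_X^2r^{-b}=\big[b(b+1)\cosh Y-b(b+2)S^2\big]/r^2-b^2/4 .$$
The right sides of (3) have $i$-th derivatives $O(r^{-2-i})$ in $(X,Y)$, uniformly down to $Y=0$. Hence $\partial_\delta^i\partial_\tau^j(W'/W)=O(r^{-i-2j})$. Odd powers of $\delta$ cancel on averaging, so the remainder in (7) is uniform in $S$.

We need the cases $n=0$ and $n=4$. Let $\beta$ be the positive root of $\hat n(\beta)=n$, and let $x=\hat x(\beta)$.

- For $n=0$ we get $\beta=\beta_0:=8/\kappa-1$ and $x=x_0:=2-d$.
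- For $n=4$ we get $\beta=8\omega/\kappa>\beta_0$ and $x=2+\omega$.

In both cases $\mu(\beta)<1/2$, since $\mu(\beta)>0$ forces $\kappa>4$ and $\beta<1$. The bracket in (7) vanishes for $M=W_{x,n,\beta}$.

Since $0<x_0<\beta_0$, the function $\hat n$ is negative on the interval $[x_0,(x_0+\beta_0)/2]$. We fix $\eta_0$ so that, for $b$ in this interval and $|\alpha|\le1$, small steps satisfy

$$\mathcal DW_{x+\alpha,n,b}\le\big[\mu(b)\tau-c_1\eta^2+C_1\eta^2S^2\big]W_{x+\alpha,n,b}. \tag{8}$$

Large steps are those that can enter a fjord. The next lemma controls them.

**Lemma 2.** Suppose that the step is large and that $S$ and $y$ are small enough.

(i) If $n,b\ge0$ and $\tilde x\le n+b$, then $W'_{\tilde x,n,b}\le CW_{\tilde x,n,b}$.

(ii) There is $b\in(x_0,1)$ in the above interval such that $\mathcal DW_{\tilde x,n,b}\le-cW_{\tilde x,n,b}$ whenever $\tilde x\le n+b$.

*Proof.* Here $o(1)$ refers to $S,y\to0$, uniformly in $\eta>\eta_0$. Note that $r\to0$ and $H/y\to0$. Let $T_1$ and $T_2$ be the values of $T=2\tan(Z/2)$ after the shift and after the flow. Then, exactly,

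$$T_2^2=e^\tau T_1^2+4(e^\tau-1),\qquad \frac{\Upsilon'}{\Upsilon}=e^{-\tau}\,\frac{\operatorname{Im}T_2}{\operatorname{Im}T_1}\,\frac{|T_2|}{|T_1|}.$$

Also $\operatorname{Im}T=H(1+o(1))$ and $|T_2|=r'(1+o(1))$.

Put $q_\pm=|\eta^{-1}\pm\sqrt\kappa|$. Then $|T_1|/y=q_\pm+o(1)$, while both $|T_2|/y$ and $|\operatorname{Re}T_2|/y$ equal $\sqrt{q_\pm^2+4}+o(1)$. The imaginary part of the first identity gives $H'/H\le(1+o(1))|T_1|/|T_2|$. After substituting for $\Upsilon'/\Upsilon$, the ratio $H'/H$ enters $W'/W$ with the nonnegative power $n+b-\tilde x$. Therefore

$$
\frac{W'}{W}\le(1+o(1))\Big(\frac{|T_1|}{|T_2|}\Big)^{n+b}\Big(\frac r{r'}\Big)^b\le g_\pm^{\,b}+o(1),\qquad g_\pm=\frac{|1\pm s|}{(1\pm s)^2+4\eta^2},
$$

where $s=\sqrt\kappa\,\eta$. Since $g_\pm\le1/(4\eta)$, this proves (i).

For (ii) we show that $g_+^b+g_-^b<2$ at $b=x_0=1-\kappa/8$, for every $\eta>0$. This is clear if $\eta>1/4$. Otherwise $s^2<1/2$. Put $w=(8-\kappa)\eta^2/(1-s^2)$ and $v=\frac12|\log(g_+/g_-)|$. Multiplying out gives $1/(g_+g_-)\ge1+w$. The function $a\mapsto a/(a^2+4\eta^2)$ has logarithmic slope at most one in modulus, so
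$$v\le\operatorname{artanh}s\le s/\sqrt{1-s^2},\qquad bv^2\le\kappa w/8 .$$
Using $\log\cosh(bv)\le b^2v^2/2$, we find
$$\log\frac{g_+^b+g_-^b}2\le\frac b2\Big[\frac{\kappa w}8-\log(1+w)\Big].$$
The condition $s^2<1/2$ is equivalent to $\kappa(1+w)<8$. Hence $\kappa w/8<w/(1+w)\le\log(1+w)$, and the bracket is negative.

Finally, $g_\pm\to0$ as $\eta\to\infty$. By compactness the inequality is uniform on $\eta\ge\eta_0$, and it persists for $b$ slightly above $x_0$. ∎

Fix this $b$, and fix $\alpha>0$ with $\alpha\le b-x_0$ and $10\alpha\le\beta_0-b$. Define

$$U=W_{x+\alpha,n,b},\qquad M_\alpha=\Upsilon^{-\alpha}M=S^{\beta-b}U,\qquad E=A_2(U-A_1M_\alpha),\qquad V=M+E .$$

Lemma 2(i) applies to $M$ and to $S$, and Lemma 2(ii) applies to $U$. Call $z$ *active* if $\Upsilon\ge\Upsilon_0$ or $S\le S_0$.

**Lemma 3.** The constants $A_1,A_2,S_0,\Upsilon_0,R_0$ can be chosen so that the following holds. If $R\ge R_0$ and $z$ is active, then $V\asymp M+U$ both before and after the step, and

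$$\mathcal DV\le\tau V,\qquad \mathcal D(M-E)\ge-C\tau(M+U). \tag{9}$$

*Proof.* We take $R_0$ large, so that $y$ is small. We also take $\Upsilon_0$ large after choosing $S_0$. Then (4) makes $\eta/S$ as small as we wish at active points with $S>S_0$. Large steps thus occur only where Lemma 2 applies. Put $\Lambda=\eta^2$ for a small step and $\Lambda=1$ for a large one.

By (4), $\eta^{2\alpha}M\le C\Upsilon^{-\alpha}S^{-2\alpha}M\le CU$. Together with (7) and Lemma 2(i), this gives
$$|\mathcal DM-\mu(\beta)\tau M|\le C_2\Lambda U. \tag{10}$$

Decrease $c_1$ so that it also serves in Lemma 2(ii). Choose $A_1$ such that
$$C_1S^2\le c_1/4+2\alpha A_1S^{2+\beta-b}\quad\text{for all }S. \tag{11}$$
For a small step, $\mathcal DM_\alpha=[\mu(\beta)\tau+4\alpha\eta^2S^2+O(\eta^4)]M_\alpha$. For a large one, $\mathcal DM_\alpha\ge-M_\alpha$.

If $S>S_0$, the error $O(\eta^4)$ is at most $2\alpha\eta^2S^2$. If $S\le S_0$, then $M_\alpha\le S_0^{\beta-b}U$. For small $S_0$, either error term multiplied by $A_1$ is then at most $c_1\Lambda U/4$. Using (8), (11) and Lemma 2(ii), we get in all cases
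$$\mathcal D(U-A_1M_\alpha)\le\tfrac12\tau U+|\mu(\beta)|\tau A_1M_\alpha-\tfrac12c_1\Lambda U. \tag{12}$$
Take $A_2=2C_2/c_1$, so that the last term absorbs the error in (10).

A step from an active point ends with $S'\le CS_0$ or $\Upsilon'\ge\Upsilon_0/2$. Given $\epsilon>0$, we can therefore choose $S_0$ and $\Upsilon_0$ so that $A_1A_2M_\alpha\le\epsilon(M+A_2U)$ before and after the step. For small $\epsilon$, this bound, (10) and (12) give all the claims. ∎

In particular, $e^{-t_k}V_k$ is a positive supermartingale up to the first inactive time. We also require $S_0$ to be so small, and $\Upsilon_0$ so large, that the points of $B_k$ are inactive at time $k-1$.

## IV. Moments of the time steps

We now integrate over $z$. The case $n=0$ counts the steps, and the case $n=4$ sums the squares of the time steps.

**Proposition 1.** For every stopping time $j$, and all $R,\rho\ge1$,

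$$\Big\langle\sum_{k>j}\tau_k^2\Big\rangle_j\le CR_j^{-\omega}, \tag{13}$$

$$\big\langle\#\{\text{full }k\le N(R):|\gamma_k|\le\rho\}\big\rangle\le CR\rho^{d-1},\qquad\langle N(R)\rangle\le CR^d. \tag{14}$$

*Proof.* There are at most $C$ steps before $N(R_0)$, so we may discard them. Suppose $Y_j(z)\le10$, and let $\sigma$ be the first time from $j$ on at which $z$ is inactive. If $z\in B_k$ with $k>j$, then $\sigma\le k-1$. Since $H$ decreases in time, this gives $M_\sigma\ge cy_k^n$. Each point lies in at most $C$ of the sets $B_k$, so Lemma 3 yields

$$
\Big\langle\sum_{\text{full }k>j,\ t_{k-1}\le T}y_k^n\,\mathbf 1_{B_k}(z)\Big\rangle_j\le Ce^{T-t_j}(M+U)_j\,\mathbf 1\{\Upsilon_j\ge c\}. \tag{15}
$$

Take $n=4$ and $T=t_j+1$. Since $|\dot Y|\le\coth(Y/2)$, every point that contributes has $Y_j\le10$. Integrate (15) over $z$. The sets $B_k$ have area $\asymp1$, so the full steps contribute at most

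$$C\int\Upsilon^{-2-\omega}H^4\,d^2z=C\int\Upsilon^{-\omega}H^2\,d^2Z\le CR_j^{-\omega}\int H^{2-2\omega}\,d^2Z\le CR_j^{-\omega}.$$

We used (4) and $\omega<3/2$. Now sum over consecutive windows. Each run of short steps contributes at most a third of the $\tau^2$ of the full step that follows it. This proves (13).

Take $n=0$ and $T=\log R$. For each $z$, let $j$ be the first time from $N(R_0)$ on with $Y_j\le10$. Either $j=N(R_0)$ and $|z|\le C$, or $Y_j\ge9$ and $\Upsilon_j\asymp R_j\asymp|z|$. In both cases (15) is at most $CR|z|^{-1-x_0}$. Integration over $1<|z|<\rho+C$ gives the first bound in (14). The second follows on taking $\rho=CR$, because a positive fraction of the steps are full. ∎

The lower bounds hold locally, whatever the past of the chain. The proof restricts each point to a good event, in the spirit of [7].

**Proposition 2.** Let $j$ be a stopping time, let $h\le h_*$, and suppose $R_jh^2\ge C_*$, for suitable constants $h_*$ and $C_*$. Let $\ell\ge2R_jh^2$ be the value of $\Upsilon_j$ at $Z=ih$. Let $\mathcal W$ be the set of steps $k>j$ with $t_k\le t_j+Ch^2$. Then

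$$\Big\langle\sum_{k\in\mathcal W}\tau_k^2\Big\rangle_j\ge ch^4\ell^{-\omega},\qquad P_j\big(\#\mathcal W\ge c\ell^d\big)\ge c. \tag{16}$$

*Proof.* Consider the points with $|Z_j-ih|\le h/2$. They cover an area $\asymp\ell^2$ and have $M_j\asymp h^n\ell^{-x}$.

*Step 1: a stopped submartingale.* Define
$$G=\ell^{-\alpha}\big(W_{x-\alpha,n,b}+A_1W_{x-\alpha,n,\beta}\big),\qquad V^-=M-E-G/A_3 .$$
For large $A_3$ and $C_*$ we have $V_j^-\ge\frac34M_j$. Let $\sigma$ be the first time at which $V^-\le0$ or $\operatorname{dist}(z,K_k)<D$, where $D$ is a large constant and $\ell\gg D$. Call $z$ *alive* before $\sigma$, and *reached* if $V_\sigma^->0$.

An alive point is active. Positivity of $V^-$ gives $A_2U\le2M$ and $G\le2A_3M$. With $\theta=\alpha/(\beta-b)\le1/10$, these imply
$$S\ge c\Upsilon^{-\theta},\qquad S\ge c(\Upsilon/\ell)^\theta. \tag{17}$$
By (4), $\eta/S\le C\Upsilon^{2\theta-1/2}$, which is small when $D$ is large. All steps up to $\sigma$ are therefore small. Equations (7), (8) and (11) give $\mathcal DG\le C\tau G$, and so $\mathcal DV^-\ge-C\tau M$ by (9).

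A small step changes $\log\Upsilon$ by an amount $\asymp\tau S^4/H^2$. It changes $\log H$ by an amount $\asymp\tau S^2/H^2$. By (3) and $S^2\le\cosh Y$, the ratio $H^2/\Upsilon$ never increases, so $H^2\le Ch^2\Upsilon/\ell$. Summing over steps with (17), we obtain
$$t_\sigma-t_j\le C_3h^2,\qquad \log(h/H)\le C(\ell/\Upsilon)^{2\theta}. \tag{18}$$

Apply (9) to $(t_j+C_3h^2-t_k)e^{-(t_k-t_j)}V_k$. This shows that
$$\Big\langle\sum_{j\le k<\sigma}\tau_{k+1}M_k\Big\rangle_j\le Ch^2M_j .$$
For small $h_*$ it follows that $\langle V_\sigma^-\rangle_j\ge M_j/2$. A reached point has $\Upsilon_\sigma\asymp S_\sigma\asymp1$, and thus $V_\sigma^-\le CH_\sigma^n$. Hence
$$\Big\langle\int_{\rm reached}H_\sigma^n\,d^2z\Big\rangle_j\ge ch^n\ell^{2-x}. \tag{19}$$

*Step 2: from points to steps.* Let $z$ be reached, and write $H=H_\sigma(z)$. We first show that, at time $\sigma$,
$$\Upsilon_\sigma\big|_{Z=iv}\le Cv/H\qquad\text{for }Cy_\sigma\le v\le cH. \tag{20}$$

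The point $z_0\in K_\sigma$ nearest to $z$ lies on the last slit. In the coordinate $Z$, the segment $[z_0,z]$ therefore crosses the half-annulus $v/2<|Z|<2v$. It separates $iv$ from one of the two real sides of this half-annulus. So Brownian motion from $iv$ hits the segment before $K_\sigma$ with probability at least $c$.

Let $\rho$ be the Euclidean distance from the starting point to $K_\sigma$. By Beurling's estimate, with probability at least $c/2$ the hit is at distance at least $c'\rho$ from $z_0$. At such a point $Y\ge c\rho H$, by Harnack's inequality in the disc of center $z$ and radius $|z-z_0|\asymp1$. Since $Y$ is positive and harmonic, optional stopping gives $v\ge c\rho H$. This is (20).

Suppose that steps $\sigma,\dots,k-1$ are short and that $y_k<\epsilon H$. The numbers $y_\sigma,\dots,y_k$ grow geometrically. Consider the point with $Z_\sigma=iC'y_k$, where $C'$ is large. These steps move it by $O(y_k)$ and change its $\Upsilon$ by a bounded factor. Then (5) and (20) give $\ell_k\le C\epsilon$. For small $\epsilon$, step $k$ is also short, by (6).

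By induction there is a first $k\ge\sigma$ with $y_k\ge\epsilon H$, and the preceding values of $y$, from $y_\sigma$ on, sum to $O(\epsilon H)$. At time $k-1$ the point $z$ thus still has $\Upsilon\asymp S\asymp1$ and $H_{k-1}\asymp H$. By (4), $y_k\le CH$. It follows that $k\in\mathcal W$, and that $z$ lies in the set
$$\{\Upsilon_{k-1}\le C,\ S_{k-1}\ge c,\ H_{k-1}\asymp y_k\},$$
whose area is at most $C$. We conclude that
$$\int_{\rm reached}H_\sigma^n\,d^2z\le C\sum_{k\in\mathcal W}y_k^n. \tag{21}$$
For $n=4$, (19) and (21) prove the first claim.

*Step 3: the second moment.* Take $n=0$. By (17) and (18), the alive points with $\Upsilon\asymp2^{-i}\ell$ have $|X|\le C2^{i\theta}H$ and $-C\le\log(h/H)\le C2^{2i\theta}$. Their hyperbolic area is at most $C2^{3i\theta}$. At every time, therefore,
$$\int_{\rm alive}M\,d^2z\le C\sum_{i\ge0}(2^{-i}\ell)^{d}\,2^{3i\theta}\le C\ell^d. \tag{22}$$

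Let $a_k$ be the area reached at step $k$, and let $\mathcal A=\sum_ka_k$. Points reached at step $k$ have $M_{k-1}\ge c$, so $a_k\le C\ell^d$. Lemma 3 and (22) give $\langle\sum_{i>k}a_i\rangle_k\le C\ell^d$. Hence $\langle\mathcal A^2\rangle_j\le C\ell^d\langle\mathcal A\rangle_j$. By (19), $\langle\mathcal A\rangle_j\ge c\ell^d$. The Paley-Zygmund inequality and (21) finish the proof. ∎

With $h=h_*$ we have $\ell\asymp R_j$. The two propositions then give, for large $R_j$,

$$\Big\langle\sum_{k>j}\tau_k^2\Big\rangle_j\asymp R_j^{-\omega}. \tag{23}$$

## V. Critical exponents and amplitude ratios

*Proof of Theorem 1.* By (14) and Markov's inequality,
$$P(R_m<R)\le CR^d/m. \tag{24}$$

For the upper tail, let $h\le h_*$ and $Rh^2\ge C$. Between capacities $R/e$ and $R$ there are at least $c/h^2$ consecutive windows of the kind in Proposition 2. Given the past, each contains at least $c(Rh^2)^d$ steps with probability at least $c$. The binomial tail bound gives
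$$P\big(N(R)\le cR^dh^{2(d-1)}\big)\le Ce^{-c/h^2}.$$

Take $R=sm^\nu$ with $s$ large, and $h^2=C's^{-1/(1-\nu)}$. For large $C'$ the threshold above exceeds $m$. By (4), $R_m\le Cm$, so only $s\le Cm^{1-\nu}$ matters. In that range the condition $Rh^2\ge C$ holds. This proves the tail bound, and with (24) it gives the moments. The upper bounds for $\gamma_m$ follow from $|\gamma_m|\le4R_m$.

For the last lower bound, take $R=Am^\nu$ with $P(R_m\ge R)\le1/4$, and take $\rho=\epsilon m^\nu$. By (14), the expected number of full steps $k\le N(R)$ with $|\gamma_k|\le\rho$ is at most $CA\epsilon^{d-1}m$. For small $\epsilon$ and large $m$, with probability at least $1/2$, at least $cm$ of the first $m$ vertices therefore lie outside radius $\rho$. ∎

*Proof of Theorem 2.* Since $\delta^2=\kappa\tau$, direct expansion gives
$$\mathcal D\big(\xi^4-6\kappa t\xi^2+3\kappa^2t^2\big)=-2\kappa^2\tau^2 .$$
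Hence, by (23),
$$Q_m-Q_\infty=2\kappa^2\Big\langle\sum_{k>m}\tau_k^2\Big\rangle\asymp\langle R_m^{-\omega}\rangle .$$
Jensen's inequality and Theorem 1 give $\langle R_m^{-\omega}\rangle\ge cm^{-\nu\omega}$. Integrating (24), and using $\omega<d$, gives the matching upper bound. ∎

The observables $I$ and $J$ are martingales of continuum SLE, of the kind used to compute moments of Laurent coefficients [14]. On the chain they acquire a drift of order $\tau^2$.

*Proof of Theorem 3.* From (1), $u'=e^{-\tau-i\delta}u+2(1-e^{-\tau})$. Expanding in $\tau$, with $|u|\le2$, we find

$$\mathcal DI=\kappa\tau^2R^p\,[P_I+O(\tau)],\qquad P_I=\tfrac12-\tfrac\kappa{12}\operatorname{Re}u,$$

$$\mathcal DJ=\kappa\tau^2R^2\,[P_J+O(\tau)],\qquad P_J=4-\big(\tfrac{5\kappa}3-2\big)\operatorname{Re}u .$$

Group the steps according to $e^i\le R_k<e^{i+1}$ and apply (13). Since $p$ and $2$ exceed $\omega$, this gives
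$$|\langle I_k\rangle|\le C\langle R_k^{p-\omega}\rangle,\qquad |\langle J_k\rangle|\le C\langle R_k^{2-\omega}\rangle,$$
for $k=m$ and for $k=N(R)$. With Theorem 1 and $R_{N(R)}\asymp R$, all the upper bounds follow.

If $\kappa<3$, then $P_I\ge\frac12-\frac\kappa6>0$. Take $R=\epsilon m^\nu$, and let $\Sigma$ be the sum of $\tau_k^2$ over the window of Proposition 2 with $j=N(R)$ and $h=h_*$. Then $\langle\Sigma\rangle\ge cR^{-\omega}$, and (13) gives $\langle\Sigma^2\rangle\le CR^{-2\omega}$. By (24), the window extends past step $m$ with probability at most $C\epsilon^d$. For small $\epsilon$, the Cauchy-Schwarz inequality gives $\langle I_m\rangle\ge cR^{p-\omega}-C$. This completes (a).

For (b), suppose that $f(R)=\langle J_{N(R)}\rangle$ is $o(R^{2-\omega})$. Integration by parts gives
$$\Big\langle\sum_{k\ge N(R)}R_k^{-2}\,\mathcal DJ_k\Big\rangle=-\frac{f(R)}{R^2}+2\int_R^\infty\frac{f(s)}{s^3}\,ds=o(R^{-\omega}).$$
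The same argument applies to $I$, with $p$ in place of $2$. Now
$$(20\kappa-24)P_I-\kappa P_J=6(\kappa-2),$$
and $P_I\ge1/6$ when $\kappa=2$. For every $\kappa$, some fixed linear combination of $P_I$ and $P_J$ is thus at least one. If both ratios were $o(R^{-\omega})$, we would get $\langle\sum_{k>N(R)}\tau_k^2\rangle=o(R^{-\omega})$, contradicting (23). ∎

At $\kappa=6$ we have $\omega=(1+\sqrt{97})/8$ and

$$\Delta=\frac{1+\sqrt{97}}{14}=0.7749\ldots<\frac{72}{91}=0.7912\ldots$$

The leading correction exponent of a model is the smallest one that occurs among its observables. For these chains it is at most $\Delta$, so it cannot be $72/91$. The two numbers are too close to be distinguished by the estimate $0.76(5)$, and their origins differ. The percolation exponent concerns the mass of clusters. Ours comes from the error $\tau^2$ of one step, which scales as the fourth power of the harmonic measure near the tip.

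We have not proved that the term $m^{-\Delta}$ has nonzero amplitude in $\langle|\gamma_m|^2\rangle$, the quantity fitted in [3]. Nor have we excluded slower corrections in other observables. At $\kappa=8/3$, for instance, (2) gives $(1+\sqrt7)/4\approx0.911$, whereas [2] found $0.694(60)$ from the asphericity. Our theorems concern the chains (1), and whether lattice $\theta$-point walks share the exponent $\Delta$ remains open.
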